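\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\vcg}{\mathsf{VCG}}
\newcommand{\core}{\mathsf{Core}}
\newcommand{\served}{\mathsf{Served}}
\newcommand{\pay}{\mathsf{Pay}}
\newcommand{\odds}{\operatorname{odds}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Prior-Independent Combinatorial Auctions\\ for Heterogeneous Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study revenue maximization without priors when $m$ distinct items are sold to $n$ heterogeneous bidders, each with a subadditive valuation over independent regular items. A seller who sees only the bids cannot approximate the optimal revenue, even for one item. We show that one more draw from each bidder's distribution is enough. If every bidder competes with an independent duplicate, and at most one of the two may be served, then the VCG mechanism earns a constant fraction of the optimal Bayesian revenue of the original market. A single sample per bidder, used to set an entry fee, does the same. Both mechanisms are truthful in dominant strategies. Such guarantees were known for additive and unit-demand bidders. For subadditive bidders, the best dominant-strategy approximation in the literature is $O(\log\log m)$, and it uses the priors. With $K$ copies of each bidder we obtain a $1-O(1/\sqrt K)$ fraction of the optimal revenue for XOS valuations, regardless of $n$ and $m$. With no extra draws, the seller can either beat VCG by a factor $\tau$ or approximate the optimal revenue within $O(\log(m\tau))$, and this trade-off is tight.
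\end{abstract}

\section{Introduction}
The VCG mechanism maximizes welfare in any combinatorial auction and needs no information about the bidders, but its revenue can be zero. A revenue-optimal mechanism needs the distribution of every bidder's valuation, and with several items it can be very complicated. \emph{Prior-independent} auction design asks for a mechanism that is fixed in advance, like VCG, and still competes with the optimum tailored to the true distributions.

The question is most pressing when bidders are heterogeneous, since one bid then says nothing about another. Guruganesh, Mehta, Wang and Wang~\cite{GMWW} showed that in this case no truthful mechanism approximates the optimal revenue, even for one item and regular distributions. They proposed an either-or guarantee instead: approximate the optimum, or beat the second-price auction by a prescribed factor. They achieved it for one item and for identical items, and asked about further generalizations. The other known way around the impossibility is to give the seller one extra draw from each distribution, either as a duplicate bidder~\cite{HR09} or as a sample~\cite{DRY15}. For one item, this restores a constant approximation.

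With distinct items much less is known. Constant guarantees from one extra draw exist for unit-demand and additive bidders~\cite{DHKN11,AKW14,GK16}. They use the fact that such bidders can be handled item by item. The standard general model of multi-item revenue maximization is that of \emph{subadditive valuations over independent items}~\cite{RW15,CZ17}. In that model we know of no prior-independent guarantee for heterogeneous bidders. Even when the priors are known, the best dominant-strategy approximation in the literature is $O(\log\log m)$~\cite{DKL20}. In this paper we determine what a seller can do in this model with no extra draws, with one, and with a constant number.

\subsection{Our Results and Techniques}
\subsubsection*{Metric and Benchmarks}
Our benchmark $\opt$ is the best revenue of a Bayesian incentive-compatible mechanism that knows the distributions of the $n$ original bidders. Our own mechanisms are dominant-strategy incentive-compatible (DSIC) and know no distribution. We assume that each bidder's value for each single item is regular. Values of larger bundles need not be. Two features of VCG make the comparison with $\opt$ difficult.
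\begin{itemize}
\item \textbf{VCG chases value that cannot be charged for.} Regular distributions can have heavy tails. Rare high values may then supply almost all the welfare and almost no revenue, while displacing the bidders who would have paid.
\item \textbf{VCG prices are not item prices.} A bidder faces an essentially arbitrary monotone menu of bundle prices. Her utility is therefore not subadditive, and the usual concentration argument for entry fees does not apply to it.
\end{itemize}

\subsubsection*{Main results}
Our main result (Section~\ref{sec:main}) extends the duplicate-bidder theorem of Hartline and Roughgarden~\cite{HR09} to combinatorial auctions.
\begin{theorem*}[Informal]
For heterogeneous subadditive bidders over independent regular items, VCG with one duplicate per bidder earns $\Omega(1)\cdot\opt$. So does VCG with an entry fee computed from one sample per bidder.
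\end{theorem*}
As in~\cite{HR09}, a bidder and her duplicate may not both be served. The first mechanism is deterministic. The second needs only $2n+1$ welfare computations, so it runs in polynomial time for gross substitutes. The constant is large, about $2\cdot10^5$, and we have not tried to optimize it.

More copies bring the revenue close to the optimum (Section~\ref{sec:many}).
\begin{theorem*}[Informal]
With $K$ copies of each bidder, VCG on a random subset of the copies earns $(1-O(1/\sqrt K))\cdot\opt$ for XOS bidders and $(\frac12-O(1/\sqrt K))\cdot\opt$ for subadditive bidders.
\end{theorem*}

Finally, we carry the either-or guarantee of~\cite{GMWW} over to combinatorial auctions (Section~\ref{sec:none}).
\begin{theorem*}[Informal]
For every $\tau\ge3$, a mechanism with no extra draws earns at least
\[
\min\Big(\Omega\Big(\frac1{\log(m\tau)}\Big)\cdot\opt,\ \tau\cdot\vcg\Big).
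\]
The factor $\log(m\tau)$ is optimal up to a constant.
\end{theorem*}
Section~\ref{sec:imp} proves this lower bound. It also shows that regularity is necessary, that VCG needs subadditivity, and that the factor $\frac12$ above is tight for our mechanism.

\subsubsection*{Techniques}
For the analysis only, we give each bidder $i$ and item $j$ a threshold $c_i+\beta_j$, taken from the dual of a fractional matching problem. Values above the threshold form the \emph{tail}, and the rest form the \emph{core}. Regularity is used once, to bound $\opt$ by the core welfare plus the sum $D$ of the dual variables. Core--tail decompositions go back to~\cite{LY13}, and similar thresholds appear in~\cite{CM16,CZ17}. Those works build a prior-dependent mechanism from the thresholds. We show that VCG, which never sees them, already pays for both terms.

To pay for $D$ we use a displacement argument. A bidder who misses her tail item either has high utility from other items, or raises the payment of the bidder who got it. High utility is collected through competition with the duplicate.

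To pay for the core we apply Talagrand's two-point control inequality to the set of types with low utility. A type agrees with one of two such types on all but a few items. Its value for \emph{any} bundle is thus at most twice the bundle's price plus twice a quantile of the utility, up to those few items. This needs no structure on the menu. Subadditivity also ensures that the tail displaces only a constant fraction of the core.

For $K$ copies we randomize the participation rate, so that the expected revenue is a difference of two welfares. The heavy tails cancel in this difference.

\subsection{Related Work}
One line of work adds bidders to a simple auction, starting with Bulow and Klemperer~\cite{BK96}. For heterogeneous single-parameter bidders, see~\cite{HR09,FLR19}. For several items, the work on competition complexity treats i.i.d.\ bidders who are additive, possibly subject to constraints~\cite{EFFTW17,FFR18,BW19,CS21}. For one additive bidder, VCG with a duplicate is the second-price auction for the grand bundle. It is a constant approximation~\cite{BCFLW25}, and Huang~\cite{Hua26} recently showed that it matches $\opt$.

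A second line designs simple mechanisms for known priors and needs no regularity. Yao~\cite{Yao15} introduced VCG with entry fees for additive bidders. Rubinstein and Weinberg~\cite{RW15} treated one subadditive bidder. Our Lemma~\ref{lem:upper} is a variant of their approximate marginal-mechanism argument, and they too use a consequence of Talagrand's inequality. For many bidders, Cai and Zhao~\cite{CZ17} obtained $O(1)$ for XOS and $O(\log m)$ for subadditive valuations. The latter was improved to $O(\log\log m)$ in~\cite{DKL20}, and to a constant at equilibrium of non-truthful auctions in~\cite{CCW23}.

A third line uses samples. The closest result to ours is that of Goldner and Karlin~\cite{GK16}, who set the entry fee of an additive bidder from one sample. Our sample-based mechanism uses their fee. Cai and Daskalakis~\cite{CD17} handle XOS bidders with polynomially many samples. Recent single-sample results for combinatorial valuations concern online welfare rather than revenue~\cite{RS26,CD26}. Without any samples, Micali and Valiant~\cite{MV08} obtain a logarithmic fraction of the welfare of all bidders but the best one. Lemma~\ref{lem:pointwise} adapts their idea of a random fee.

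\section{Preliminaries}
There are $n$ bidders and a set $M$ of $m$ items. Bidder $i$ has a type $t_i=(t_{ij})_{j\in M}$, and all $nm$ coordinates are independent. Her value $v_i(t_i,S)$ for a bundle $S$ depends only on $(t_{ij})_{j\in S}$. It is zero for $S=\emptyset$, monotone, and subadditive: $v_i(t_i,S\cup S')\le v_i(t_i,S)+v_i(t_i,S')$. We usually omit $t_i$. A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions. Type spaces are standard Borel and valuations are Borel. We write $V_{ij}=v_i(\{j\})$.

$\opt$ is the supremum of the expected revenue over Bayesian incentive-compatible, interim individually rational mechanisms, which may be randomized. Our mechanisms take valuation functions as bids. They are DSIC and individually rational for every outcome of their coins and samples.

\subsection{Regularity}
A random value $V\ge0$ is \emph{regular} if $R(q)=q\cdot\sup\{z:\Pr[V\ge z]\ge q\}$ is concave on $(0,1)$. Point masses are regular. So is the \emph{equal-revenue} distribution, with $\Pr[V\ge z]=1/z$ for $z\ge1$. Except in Theorem~\ref{thm:reg}, every $V_{ij}$ is regular. We use only the following consequence, where $\odds(q)=q/(1-q)$.

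\begin{lemma}\label{lem:reg}
If $V$ is regular, $0\le\theta<z$ and $\Pr[V>\theta]\le q<1$, then $z\cdot\odds(\Pr[V\ge z])\le\theta\cdot\odds(q)$.
\end{lemma}
\begin{proof}
Let $r=\Pr[V\ge z]\le q$, and assume $r>0$. For $q'\in(q,1)$ we have $R(q')\le\theta q'$. Since $R$ is concave and nonnegative, $zr/(1-r)\le R(r)/(1-r)\le R(q')/(1-q')$. Let $q'$ decrease to $q$.
\end{proof}

\subsection{VCG with Copies and Entry Fees}
In the \emph{$K$-fold market}, bidder $i$ is replaced by a \emph{group} of $K$ agents with independent types distributed as $t_i$. At most one agent per group may receive items. We write $\vcg_K$ for the expected revenue of VCG in this market, and $\vcg=\vcg_1$.

Fix an efficient allocation that assigns every item. Let it give $S_i$ to agent $a(i)$ of group $i$, and put $w_i=v_{a(i)}(S_i)$. Let $W_{-i}(S)$ be the optimal welfare of the other groups from the items $S$. The menu
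\[
p_i(S)=W_{-i}(M)-W_{-i}(M\setminus S)
\]
is monotone and depends only on the types $t_{-i}$ of the other groups. For an agent $a$ of group $i$, let $u_a=\max_S\,(v_a(S)-p_i(S))\ge0$. Let $U_i$ be the largest $u_a$ in the group. Efficiency gives
\begin{equation}\label{eq:vcg}
w_i=p_i(S_i)+U_i,\qquad p_i(S_i)=W_{-i}(M)-\sum_{k\ne i}w_k .
\end{equation}
In VCG, group $i$ pays $p_i(S_i)$ plus the second-largest $u_a$ in the group, taken as zero if $K=1$.

For $K=1$ we also use \emph{entry fees}. Given a fee $e_i\ge0$ that does not depend on her bid, bidder $i$ receives $S_i$ and pays $p_i(S_i)+e_i$ if $u_i\ge e_i$. Otherwise she receives and pays nothing. She gets her favorite option from a menu that she cannot affect, so this is DSIC.

\section{Impossibility Results}\label{sec:imp}
In this section mechanisms are DSIC and individually rational, in expectation over their coins. We first show that without extra draws even an either-or guarantee must deteriorate with $m$. Like the lower bound of~\cite{GMWW}, the proof mixes deterministic instances.

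\begin{theorem}\label{thm:lower}
Let $\tau\ge3$ and $\rho\ge1$. Suppose that a mechanism sees only the bids and earns at least $\min(\opt/\rho,\ \tau\cdot\vcg)$ for all additive bidders with deterministic values. Then $\rho\ge\frac14(1+\ln(m\tau))$.
\end{theorem}
\begin{proof}
Let $\ell=1+\ln(m\tau)$ and suppose $\rho<\ell/4$. Then $\ell>4$, and the guarantee also holds with $\rho=\ell/4$. For each item $j$ take two bidders who want only $j$, with values $1$ and $y_j\ge1$. Here $\vcg=m$ and $\opt=Y:=\sum_jy_j$.

Draw the $y_j$ independently from the equal-revenue distribution capped at $m\tau$. Each bidder pays at most $1$ in expectation, so the average revenue is at most $2m$. On the other hand, $\E Y=m\ell$ and $\E Y^2\le m^2\ell^2+2m^2\tau$. Since $\min(s,H)\ge s-s^2/(4H)$,
\[
\E\min(4Y/\ell,\ \tau m)\ge m\,(4-4/\tau-8/\ell^2)>2m,
\]
a contradiction.
\end{proof}

Extra draws do not help without a distributional assumption.

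\begin{theorem}\label{thm:reg}
For any $K$ and $\varepsilon>0$, no mechanism with $K$ draws, as bids or as samples, earns $\varepsilon\cdot\opt$ on all distributions, even for $n=m=1$.
\end{theorem}
\begin{proof}
Let the value be $z$ with probability $\xi$ and zero otherwise. Draw $z$ from the equal-revenue distribution capped at $H$, so that $\opt$ averages $\xi(1+\ln H)$. Given that all other draws are zero, a bidder pays at most $\xi$ on average. Otherwise she pays at most her value. The average revenue is thus at most $K\xi+K^2\xi^2(1+\ln H)$. Take $H$ large and $\xi$ small.
\end{proof}

The next example shows the tail displacing paying bidders. With $s=0$ it shows that VCG needs subadditivity. With $s=\frac12$ the valuations are subadditive, and it shows that the factor $\frac12$ in Theorem~\ref{thm:many} is tight for that mechanism.

\begin{theorem}\label{thm:half}
Fix $K$, $\lambda_0>0$ and $s\in\{0,\frac12\}$. Let bidder $0$ value $M$ at $1$ and every other nonempty bundle at $s$. Let each bidder $j\in M$ want only item $j$, with an equal-revenue value scaled by $1/(m\sqrt{\ln m})$. Keep each agent of the $K$-fold market independently with probability $\lambda\ge\lambda_0$, and run VCG. As $m\to\infty$ the revenue is at most $s+o(1)$, uniformly in $\lambda$, while $\opt\ge1$.
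\end{theorem}
\begin{proof}
The groups $j\in M$ pay at most $K/\sqrt{\ln m}$ in total expectation. Group $0$ pays at most $s$ unless it receives $M$, which requires $W_{-0}(M)\le1$. Consider one agent per group $j$, and cap the unscaled values at $m$. The sum of the kept values has mean at least $\lambda m\ln m$ and variance at most $2m^2$. By Chebyshev's inequality, $W_{-0}(M)\ge\frac12\lambda_0\sqrt{\ln m}$ with probability $1-o(1)$.
\end{proof}

\section{Main Result: One Extra Draw per Bidder}\label{sec:main}
\begin{definition}[Sample-Fee Mechanism]
Given one independent sample $\hat v_i$ of each bidder's valuation, let $\hat u_i=\max_S(\hat v_i(S)-p_i(S))$. With probability $\frac12$ run VCG. Otherwise run VCG with entry fees $e_i=\hat u_i$.
\end{definition}

\begin{theorem}\label{thm:main}
For any number of heterogeneous subadditive bidders over any number of independent regular items, the following revenues are at least $\opt/210{,}000$:
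\begin{enumerate}
\item $\vcg_K$ for every $K\ge2$, and in particular $\vcg_2$;
\item the expected revenue of the sample-fee mechanism.
\end{enumerate}
\end{theorem}

The theorem also covers the attribute model of~\cite{DRY15}, in which nothing is added to the market.

\begin{corollary}\label{cor:classes}
Suppose that the bidders are partitioned into known classes of size at least two, and that bidders in the same class are identically distributed. Then a deterministic DSIC mechanism that knows only the partition earns $\Omega(1)\cdot\opt$.
\end{corollary}

For the proof, fix any $K\ge1$. Given $t_{-i}$, let $\gamma_i$ be the least $z\ge0$ with $\Pr[u_a>z\mid t_{-i}]\le\frac1{16K}$, for an agent $a$ of group $i$. Then
\begin{equation}\label{eq:gamma}
\Pr[u_a\ge\gamma_i\mid t_{-i}]\ge\frac1{16K},\qquad \Pr[U_i>\gamma_i\mid t_{-i}]\le\frac1{16}.
\end{equation}
Define
\[
\pay=\E\sum_ip_i(S_i),\qquad\Gamma=\E\sum_i\gamma_i,\qquad\Phi=\pay+\Gamma/8 .
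\]
Our mechanisms collect a constant fraction of $\Phi$. The work is in showing that $\opt=O(\Phi)$.

\subsection{An Upper Bound for $\opt$}
\begin{lemma}\label{lem:thresholds}
There are $c_i,\beta_j,q_{ij}\ge0$ such that, with $\theta_{ij}=c_i+\beta_j$:
\begin{enumerate}
\item $\Pr[V_{ij}>\theta_{ij}]\le q_{ij}\le\Pr[V_{ij}\ge\theta_{ij}]$;
\item $K\sum_jq_{ij}\le\frac14$, with equality if $c_i>0$;
\item $K\sum_iq_{ij}\le\frac12$, with equality if $\beta_j>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Minimize the convex function
\[
\frac1{4K}\sum_ic_i+\frac1{2K}\sum_j\beta_j-\sum_{i,j}\E\min(V_{ij},c_i+\beta_j)
\]
over $c,\beta\ge0$. The minimum exists because $\E\min(V,z)=o(z)$. The supergradients of $z\mapsto\E\min(V,z)$ form the interval $[\Pr[V>z],\Pr[V\ge z]]$. The three statements are the optimality conditions.
\end{proof}

Append to each type coordinate an independent uniform variable that does not affect values. For an agent $a$ of group $i$, we can then define a set $T_a$ of \emph{tail items} as follows. The event $j\in T_a$ depends only on $t_{aj}$ and has probability $q_{ij}$. We have $V_{aj}\ge\theta_{ij}$ when it occurs and $V_{aj}\le\theta_{ij}$ when it does not. Define $T_i$ in the same way for the original bidder $i$. Let
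\[
C=\sum_ic_i,\qquad B=\sum_j\beta_j,\qquad D=B+C,\qquad
\core=\E\max_{(A_i)}\sum_iv_i(A_i\setminus T_i),
\]
where the maximum is over allocations in the original market.

\begin{lemma}\label{lem:upper}
For every $\delta\in(0,1]$, we have $\opt\le(1+\delta)\,\core+\dfrac{2D}{\delta K}$.
\end{lemma}
\begin{proof}
Let $r_{ij}=\sup_{z\ge0}z\Pr[V_{ij}\ge z,\ j\in T_i]$. Prices $z\le\theta_{ij}$ give at most $q_{ij}\theta_{ij}$, and Lemma~\ref{lem:reg} handles larger ones. So $r_{ij}\le\frac43q_{ij}\theta_{ij}$. By Lemma~\ref{lem:thresholds},
\begin{equation}\label{eq:r}
\sum_{i,j}r_{ij}\le\frac43\Big(\frac{C}{4K}+\frac{B}{2K}\Big)\le\frac{2D}{3K}.
\end{equation}

Fix a mechanism and a bidder $i$, and drop the index $i$. A type $t$ has an interim payment $P(t)$ and receives a random bundle $A(t)$. Let $\pi_j(t)=\Pr[j\in A(t)]$ and $g_j(t)=\E\,v(t,A(t)\setminus\{j\})$. For $z\ge0$ define
\[
G_j(z)=\max\Big(0,\ \sup_{t'}\big(z\pi_j(t')-P(t')\big)\Big).
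\]
By incentive compatibility, individual rationality and monotonicity, the utility of type $t$ is at least $G_j(V_j)$. By subadditivity it is at most $V_j\pi_j(t)+g_j(t)-P(t)$. In particular $G_j$ is finite. With $s=1+1/\delta$, we also have $G_j(sV_j)\ge sV_j\pi_j(t)-P(t)$. Combining these inequalities,
\[
P(t)\le(1+\delta)g_j(t)+\delta\big(G_j(sV_j)-sG_j(V_j)\big).
\]
The function $G_j$ is nonnegative and convex, with slopes in $[0,1]$. Hence $G_j(z)=G_j(0)+\int(z-y)^+\,d\mu_j(y)$ for a measure $\mu_j$ on $[0,\infty)$ of mass at most one. Moreover, $(sV-y)^+-s(V-y)^+\le(s-1)\,y\,\one[V\ge y/s]$. Therefore, for all $t$ and $j$,
\begin{equation}\label{eq:marginal}
P(t)\le(1+\delta)g_j(t)+H_j,\qquad H_j:=\int y\,\one[V_j\ge y/s]\,d\mu_j(y).
\end{equation}
Note that $\E[H_j\one[j\in T]]\le s\,r_j$.

If $T=\emptyset$, then $P(t)\le\E\,v(t,A(t)\setminus T)$ by individual rationality. Otherwise apply~\eqref{eq:marginal} to a most valuable tail item $J$, and use
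\[
g_J(t)\le\E\,v(t,A(t)\setminus T)+\sum_{k\in T\setminus\{J\}}V_k .
\]
By independence, the last sum has expectation at most
\[
\sum_k\sum_{j\ne k}\E\big[V_k\,\one[k\in T]\,\one[j\in T,\ V_j\ge V_k]\big]\le\sum_kq_k\sum_jr_j\le\frac14\sum_jr_j .
\]
Summing over bidders bounds the revenue by $(1+\delta)\core+\big(\frac{1+\delta}4+s\big)\sum_{i,j}r_{ij}$. The last coefficient is at most $\frac5{2\delta}$, so~\eqref{eq:r} completes the proof.
\end{proof}

\subsection{Paying for the Thresholds}
\begin{lemma}\label{lem:D}
$B\le171\,\Phi$ and $C\le50\,\Phi$.
\end{lemma}
\begin{proof}
For an agent $a$ of group $i$, call the pair $(a,j)$ \emph{isolated} if:
\begin{enumerate}
\item[(a)] $j\in T_a$;
\item[(b)] no other pair $(a',j')$ with $a'$ in group $i$ has $j'\in T_{a'}$;
\item[(c)] $v_a(S)-p_i(S)\le\gamma_i$ for all $S\not\ni j$, and $u_{a'}\le\gamma_i$ for all other agents $a'$ of group $i$.
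\end{enumerate}
Given $t_{-i}$, condition (a) depends only on $t_{aj}$. Conditions (b) and (c) depend only on the group's other coordinates. Condition (b) fails with probability at most $\frac14$. Condition (c) fails only if $U_i>\gamma_i$, which has probability at most $\frac1{16}$. A group has at most one isolated pair, so
\begin{equation}\label{eq:iso}
\Pr[\text{group $i$ has an isolated pair with item $j$}\mid t_{-i}]\ge\tfrac{11}{16}Kq_{ij}.
\end{equation}
Let
\[
\Psi=2\sum_kp_k(S_k)+\sum_i\gamma_i\,\one[\text{group $i$ has a tail item}].
\]
Since $\gamma_i$ depends only on $t_{-i}$, we have $\E\Psi\le2\,\pay+\Gamma/4=2\Phi$.

Consider any set of isolated pairs with distinct items. Split it into $I_0$, the pairs with $j\notin S_i$, and $I_1$, the pairs with $j\in S_i$. We claim that
\begin{equation}\label{eq:displace}
\sum_{(a,j)\in I_0}\theta_{ij}+\sum_{(a,j)\in I_1}\big(p_i(\{j\})+\gamma_i\big)\le\Psi .
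\end{equation}
To see this, remove a group $k$. For each $(a,j)\in I_0$ with $j\in S_k$, let group $i$ give up $S_i$ and let $a$ take $\{j\}$. This allocation is feasible, so by~\eqref{eq:vcg},
\[
p_k(S_k)\ge\sum_{(a,j)\in I_0:\ j\in S_k}(\theta_{ij}-w_i).
\]
For a pair in $I_0$, condition (c) gives $w_i\le p_i(S_i)+\gamma_i$. For a pair in $I_1$, monotonicity gives $p_i(\{j\})\le p_i(S_i)$. Every item lies in some $S_k$, and the pairs belong to distinct groups. Summing proves~\eqref{eq:displace}.

\medskip\noindent\textbf{Items.} Suppose $\beta_j>0$. Let $F_i$ be the event that $j$ is a tail item of some agent in group $i$. Let $F$ be the event that exactly two of the $F_i$ occur. The agents' tail probabilities for $j$ sum to $\frac12$, and each group contributes at most $\frac14$. Counting the outcomes in which exactly two agents, from different groups, have $j$ as a tail item gives
\[
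\Pr[F]\ge\tfrac12\cdot\tfrac12\cdot\big(\tfrac12-\tfrac14\big)\cdot\big(1-\tfrac12\big)=\tfrac1{32}.
\]
Since $\Pr[F_i]\le Kq_{ij}$, inequality~\eqref{eq:iso} shows that, given $t_{-i}$ and $F_i$, group $i$ lacks an isolated pair with item $j$ with probability at most $\frac5{16}$. Given $F_i$, the event $F$ is determined by $t_{-i}$. Also $\sum_i\Pr[F\cap F_i]=2\Pr[F]$. Hence $j$ lies in two isolated pairs with probability at least $(1-\frac{10}{16})\Pr[F]\ge\frac3{256}$.

For each item that lies in two isolated pairs, choose one whose group does not receive the item. Applying~\eqref{eq:displace} and $\theta_{ij}\ge\beta_j$ gives $\frac3{256}B\le2\Phi$.

\medskip\noindent\textbf{Bidders.} Given $t_{-i}$, call item $j$ \emph{cheap} for $i$ if $p_i(\{j\})+\gamma_i<c_i$. Call it \emph{free} for $i$ if it is not a tail item of any agent outside group $i$. A cheap tail item forces $U_i>\gamma_i$. So $x=K\sum_{j\text{ cheap}}q_{ij}$ satisfies $1-e^{-x}\le\frac1{16}$, and thus $x\le\frac1{15}$. Each item is free with probability at least $\frac12$.

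Choose all isolated pairs whose item is free and not cheap for their group. Their items are distinct, and each contributes at least $c_i$ to the left side of~\eqref{eq:displace}. If $c_i>0$, then by~\eqref{eq:iso} group $i$ has a chosen pair with probability at least $\frac{11}{16}(\frac14\cdot\frac12-\frac1{15})\ge\frac1{25}$. Hence $\frac1{25}C\le2\Phi$.
\end{proof}

\subsection{Paying for the Core}
Let $\served=\E\sum_iv_{a(i)}(S_i\setminus T_{a(i)})$ be the core value of the VCG allocation. We show that it is at most $O(\Phi)$ and at least $\Omega(\core)$. For the first bound we use the following inequality.

\begin{theorem}[Talagrand {\cite[Theorem 3.1.1]{Tal95}}]\label{thm:tal}
Let $t$ have independent coordinates, and let $\mathcal A$ be an event of positive probability. Define $f(t)=\min_{y,y'\in\mathcal A}|\{j:t_j\notin\{y_j,y'_j\}\}|$. Then $\E\,2^{f(t)}\le\Pr[\mathcal A]^{-2}$.
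\end{theorem}

\begin{lemma}\label{lem:served}
$\served\le195\,\Phi$.
\end{lemma}
\begin{proof}
Fix $t_{-i}$, and let $\mathcal A$ be the set of types whose utility under the menu $p_i$ is at most $\gamma_i$. Then $\Pr[\mathcal A]\ge1-\frac1{16K}$. Since $f\le2^f-1$, Theorem~\ref{thm:tal} and convexity give
\[
\sum_{a\text{ in group }i}\E f(t_a)\le K\Big(\big(1-\tfrac1{16K}\big)^{-2}-1\Big)\le\big(\tfrac{16}{15}\big)^2-1\le\tfrac17 .
\]
Let $a=a(i)$, and let $y,y'\in\mathcal A$ attain $f(t_a)$. Split $S_i\setminus T_a$ into a part on which $t_a$ agrees with $y$, a part on which it agrees with $y'$, and at most $f(t_a)$ other items. Each of the first two parts is worth at most $\gamma_i+p_i(S_i)$, by the definition of $\mathcal A$ and the monotonicity of $p_i$. Each other item $j$ is worth at most $c_i+\beta_j$. Thus
\[
v_a(S_i\setminus T_a)\le2\gamma_i+2p_i(S_i)+f(t_a)\,c_i+\sum_{j\in S_i}\beta_j .
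\]
Summing and using Lemma~\ref{lem:D} gives $\served\le2\Gamma+2\,\pay+C/7+B\le(16+8+171)\,\Phi$.
\end{proof}

We state the second bound for a random set of agents, as Section~\ref{sec:many} needs this form. For a set $X$ of agents, let $W(X)$ be their optimal welfare. Call a group \emph{quiet} if it meets $X$ and none of its agents in $X$ has a tail item. Let $W^\circ(X)$ be the optimal welfare of the agents of $X$ in quiet groups, using only items that are not a tail item of any agent in $X$.

\begin{lemma}\label{lem:crowd}
\leavevmode
\begin{enumerate}
\item For every feasible allocation $(A_a)$, we have $W(X)\ge\sum_{a\in X}v_a(A_a\cap T_a)+W^\circ(X)$.
\item If $X$ contains each agent independently with probability $\lambda$, then
\[
\E\,W^\circ(X)\ge\kappa\,\big(1-(1-\lambda)^K-\lambda/4\big)\,\core,
\]
where $\kappa=\frac12$ in general and $\kappa=1-\lambda/2$ for XOS valuations.
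\end{enumerate}
\end{lemma}
\begin{proof}
The two allocations on the right side of the first statement use disjoint groups and disjoint items, so they can be combined.

For the second, generate every type coordinate as follows. Draw a \emph{core coordinate} from its law conditioned on not being in the tail. Independently decide whether the item is a tail item, and if so replace the coordinate by a draw from the tail. Represent each group by its first agent in $X$, or by its first agent if it misses $X$. The representatives' core types $t^\circ=(t^\circ_i)_i$ are independent of $X$ and of all tail sets.

Let $(O_i)$ be an efficient allocation for $t^\circ$. Under the same coupling in the original market, $v_i(t_i,A\setminus T_i)=v_i(t^\circ_i,A\setminus T_i)\le v_i(t^\circ_i,A)$ for every bundle $A$. Hence $\E\sum_iv_i(t_i^\circ,O_i)\ge\core$.

Let $T^{-i}$ be the union of the tail sets of the agents of $X$ outside group $i$. The representative of a quiet group has type $t_i^\circ$, so
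\[
W^\circ(X)\ge\sum_i\one[\text{group $i$ is quiet}]\cdot v_i(t_i^\circ,O_i\setminus T^{-i}).
\]
The indicator, the set $T^{-i}$ and the profile $t^\circ$ are mutually independent. The indicator has mean at least $1-(1-\lambda)^K-\lambda/4$.

Given $X$, the items lie in $T^{-i}$ independently, each with probability at most $\frac12$. A uniformly random subset of $O_i$ retains at least half the value in expectation, by subadditivity applied to the subset and its complement. Monotonicity then gives $\kappa=\frac12$. For an XOS valuation, use an additive function that attains the value of $O_i$, together with $\Pr[j\in T^{-i}]\le\lambda/2$.
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:crowd} with $\lambda=1$ and the efficient allocation. For every profile, subadditivity gives
\[
\sum_iv_{a(i)}(S_i\setminus T_{a(i)})\ge W(X)-\sum_iv_{a(i)}(S_i\cap T_{a(i)})\ge W^\circ(X).
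\]
So $\served\ge\frac38\core$, and Lemma~\ref{lem:served} gives $\core\le520\,\Phi$. Lemma~\ref{lem:upper} with $\delta=1$ and Lemma~\ref{lem:D} now give, for every $K\ge1$,
\begin{equation}\label{eq:key}
\opt\le2\cdot520\,\Phi+2\cdot221\,\Phi\le1500\,\Phi .
\end{equation}

\noindent\textbf{Duplicates.} Let $K\ge2$. By~\eqref{eq:gamma}, given $t_{-i}$, at least two agents of group $i$ have $u_a\ge\gamma_i$ with probability at least $\binom K2(16K)^{-2}\cdot\frac{15}{16}\ge\frac1{1120}$. Therefore
\begin{equation}\label{eq:vcgK}
\vcg_K\ge\pay+\Gamma/1120\ge\Phi/140 .
\end{equation}

\noindent\textbf{Samples.} Let $K=1$. Given $t_{-i}$, the variables $u_i$ and $\hat u_i$ are i.i.d. By symmetry and~\eqref{eq:gamma},
\[
\E\big[\hat u_i\,\one[u_i\ge\hat u_i]\big]\ge\tfrac12\E\min(u_i,\hat u_i)\ge\E\gamma_i/512 .
\]
The sample-fee mechanism thus earns at least $\pay/2+\Gamma/1024\ge\Phi/140$. In both cases~\eqref{eq:key} finishes the proof.
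\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Pair up the bidders within each class, leaving out at most one per class. Run VCG with the pairs as groups. Let $\opt'$ be the optimal revenue from a market with one member of each pair. The first members, the second members and the leftover bidders form three markets, each with optimal revenue at most $\opt'$. A mechanism for all bidders induces one for each of these markets, by simulating the other bidders. Hence $\opt\le3\,\opt'$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Selling to Many Copies}\label{sec:many}
\begin{definition}[Thinned VCG]
Let $\lambda_0=1/\sqrt K$ and $\eta=\min(1,10^5\lambda_0)$. With probability $\eta$ set $\lambda=1$. Otherwise set $\lambda=\min(1,\lambda_0/\xi)$, where $\xi$ is uniform on $(0,1)$. Keep each agent of the $K$-fold market independently with probability $\lambda$, and run VCG on the kept agents.
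\end{definition}

\begin{theorem}\label{thm:many}
Thinned VCG earns at least $(1-O(1/\sqrt K))\cdot\opt$ from XOS bidders and at least $(\frac12-O(1/\sqrt K))\cdot\opt$ from subadditive bidders. The implied constants are absolute.
\end{theorem}
\begin{proof}
We may assume $\eta<1$. Let $\kappa_0=1$ for XOS bidders and $\kappa_0=\frac12$ otherwise.

Fix all types. Let $X_\lambda$ be the set of kept agents, and let $\omega(\lambda)=\E\,W(X_\lambda)$, which is a polynomial in $\lambda$. The VCG revenue from a set $X$ is $W(X)-\sum_{a\in X}(W(X)-W(X\setminus\{a\}))$. Its expectation at rate $\lambda$ is therefore $\omega(\lambda)-\lambda\omega'(\lambda)$. In the second branch of the mechanism, $\lambda$ has density $\lambda_0/\lambda^2$ on $[\lambda_0,1)$. So that branch earns at least
\[
\int_{\lambda_0}^1\frac{\lambda_0}{\lambda^2}\big(\omega(\lambda)-\lambda\omega'(\lambda)\big)\,d\lambda=\omega(\lambda_0)-\lambda_0\,\omega(1).
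\]
Apply the first part of Lemma~\ref{lem:crowd} to $X_{\lambda_0}$ and the efficient allocation of the full market. Together with subadditivity, this gives
\begin{align*}
\omega(\lambda_0)&\ge\lambda_0\sum_iv_{a(i)}(S_i\cap T_{a(i)})+\E\,W^\circ(X_{\lambda_0}),\\
\omega(1)&\le\sum_iv_{a(i)}(S_i\cap T_{a(i)})+\sum_iv_{a(i)}(S_i\setminus T_{a(i)}).
\end{align*}
The tail terms cancel. Now average over types. Since $(1-\lambda_0)^K\le\lambda_0$, the second part of Lemma~\ref{lem:crowd} shows that the branch earns at least $\kappa_0(1-2\lambda_0)\core-\lambda_0\served$.

Lemma~\ref{lem:upper} with $\delta=\lambda_0$ gives $\core\ge(1-\lambda_0)\opt-2\lambda_0D$. The branch therefore earns at least
\[
\kappa_0(1-3\lambda_0)\,\opt-\lambda_0\,(2D+\served).
\]
By Lemmas~\ref{lem:D} and~\ref{lem:served} and inequality~\eqref{eq:vcgK}, $2D+\served\le637\,\Phi\le10^5\,\vcg_K$. The first branch contributes $\eta\cdot\vcg_K$, which covers the negative term. The total is at least $\kappa_0(1-\eta)(1-3\lambda_0)\,\opt$.
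\end{proof}

\section{Selling without Extra Draws}\label{sec:none}
In this section $K=1$. Write $W$ for the optimal welfare, $W_{-i}=W_{-i}(M)$ and $W_*=\min_iW_{-i}$.

\begin{definition}[Geometric-Fee Mechanism]
Let $\Lambda=2^L\ge2m$ for an integer $L$. With probability $\frac12$ run VCG. Otherwise draw $\ell$ uniformly from $\{-L,\dots,L\}$ and use the entry fees $e_i=2^\ell W_{-i}$.
\end{definition}

\begin{theorem}\label{thm:none}
For every $\tau\ge3$ there is $L=O(\log(m\tau))$, depending only on $m$ and $\tau$, such that the geometric-fee mechanism earns at least
\[
\min\Big(\Omega\Big(\frac1{\log(m\tau)}\Big)\cdot\opt,\ \tau\cdot\vcg\Big).
\]
\end{theorem}

We first bound the revenue on each profile.

\begin{lemma}\label{lem:pointwise}
On every profile, the expected revenue is at least $Z/(16L+8)$, where $Z=\min(W,\Lambda W_*)$.
\end{lemma}
\begin{proof}
Let $\phi_i$ be the largest possible fee that is at most $u_i$, or zero if there is none. The revenue is at least $\sum_i(p_i(S_i)+\phi_i)/(4L+2)$. If $u_i>\Lambda W_{-i}$ for some $i$, then $\phi_i\ge\Lambda W_*$. Otherwise $\phi_i\ge u_i/2$ whenever $u_i\ge W_{-i}/\Lambda$. At most $m$ bidders have positive utility, so the remaining utilities sum to at most $mW/\Lambda\le W/2$. Hence $\sum_i(p_i(S_i)+\phi_i)\ge W/4$.
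\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Let $\Lambda$ be the least power of two above $c\,(m\tau)^8$, for a large absolute constant $c$. Put $X_i=\max_jV_{ij}$. Let $x$ be the least $z\ge0$ such that $\Pr[X_i>z]\le\frac1{16}$ for all $i$. Number the bidders so that $\Pr[X_1\ge x]\ge\frac1{16}$, and put $Y=\max_{i\ge2}X_i$. Offering $M$ to bidder $1$ at price $x$ shows that $\opt\ge x/16$. We also have $W_*\ge\min(X_1,Y)$. By~\eqref{eq:vcg}, $\sum_ip_i(S_i)\le2W_*$.

Since $u_i\le mX_i$, we have $\gamma_i\le mx$. So~\eqref{eq:gamma} and~\eqref{eq:key} give $\opt\le3000\,\E Q$, where $Q=\sum_i\big(p_i(S_i)+\min(u_i,mx)\big)$. As $Q\le\min(W,2W_*+m^2x)$, we have $Q\le2Z+m^2x\,\one[\Lambda W_*<m^2x]$. Therefore
\begin{equation}\label{eq:none}
\opt\le6000\,\E Z+3000\,m^2x\,\Pr[\min(X_1,Y)<m^2x/\Lambda].
\end{equation}
If $x=0$, Lemma~\ref{lem:pointwise} finishes the proof. Assume $x>0$ and put $y=x/\sqrt\Lambda$.

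Let $h_Y(z)=\sum_{i\ge2}\sum_j\odds(\Pr[V_{ij}\ge z])$, which may be infinite. By Lemma~\ref{lem:reg}, $z\,h_Y(z)$ is nonincreasing. By independence,
\[
\Pr[Y\ge z]\le h_Y(z)\le\odds(\Pr[Y\ge z]),\qquad\Pr[Y<z]\le1/h_Y(z).
\]
The same holds for $X_1$ and the analogous function $h_1$. As in~\cite{GMWW}, we distinguish whether one bidder is far above the rest.

\medskip\noindent\textbf{Case (1):} $\Pr[Y\ge y]\ge\frac12$. Then $h_Y(y)\ge\frac12$ and $h_1(x)\ge\frac1{16}$. The probability in~\eqref{eq:none} is thus at most $2m^2/\sqrt\Lambda+16m^2/\Lambda$. Since $x\le16\,\opt$, the last term of~\eqref{eq:none} is at most $\opt/2$. Lemma~\ref{lem:pointwise} gives revenue $\Omega(\opt/L)$.

\medskip\noindent\textbf{Case (2):} $\Pr[Y\ge y]<\frac12$. Let $\mu=\E\min(Y,y)$. Since $Z\ge\min(X_1,\Lambda Y)$, independence gives $\E Z\ge\sqrt\Lambda\,\mu/16$.

Let $X^{(2)}$ be the second largest $X_i$. Then $W_*\le mX^{(2)}$ and $X^{(2)}\le Y$. For $z\ge y$ we have $h_Y(z)\le2y\Pr[Y\ge y]/z\le2\mu/z$. For $z>x$, Lemma~\ref{lem:reg} gives $h_1(z)\le x/(15z)$, and a union bound over pairs of bidders gives
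\[
\Pr[X^{(2)}\ge z]\le h_Y(z)\big(h_1(z)+h_Y(z)\big)\le2\mu x/z^2 .
\]
Integrating over $[0,y]$, $[y,x]$ and $[x,\infty)$ yields $\E X^{(2)}\le\mu(3+\ln\Lambda)$. Hence $\vcg\le2m\mu(3+\ln\Lambda)$. By Lemma~\ref{lem:pointwise}, the revenue is at least $\sqrt\Lambda\,\mu/(256L+128)\ge\tau\cdot\vcg$.
\end{proof}

\section{Conclusions}
We showed that one extra draw per bidder lets VCG approximate the optimal revenue from heterogeneous subadditive bidders over independent regular items. A constant number of copies gives nearly all of it for XOS bidders. With no extra draws, we determined the either-or trade-off up to a constant.

Several questions remain. Our constant is presumably far from the truth. Our mechanisms need exact welfare maximization, and we do not know whether demand queries and one sample suffice in polynomial time. Finally, Theorem~\ref{thm:half} limits only thinned VCG. Another prior-independent mechanism might reach a $1-\varepsilon$ fraction of the optimum with a constant number of copies of each heterogeneous subadditive bidder.

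\end{document}
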